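\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{addendum}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notations}[thm]{Notations}
\newtheorem{facts}[thm]{Facts}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fs}{{\mathfrak s}}
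\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\id}{{\rm id}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Sl}{{\rm Sl}}
\newcommand{\PSl}{{\rm PSl}}
\newcommand{\Gl}{{\rm Gl}}
\newcommand{\Cor}{{\rm Cor}}

\begin{document}
\title[Families reaching the Arakelov bound]{An elementary classification of
families of abelian varieties reaching the Arakelov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a smooth projective curve $Y$ over $\C$, a finite set $S\subset Y$, and an
abelian scheme $X_0\to U=Y\setminus S$ of relative dimension $g$ with unipotent
local monodromies. Let $f:X\to Y$ be a non-singular projective model. An isogeny
between such models will mean an isogeny of the abelian schemes. The Deligne
extension of $R^1f_*\C_{X_0}$ gives Hodge bundles on $Y$ and a Higgs field
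$$
\theta:E^{1,0}\longrightarrow E^{0,1}\otimes\Omega^1_Y(\log S).
$$
One has $E^{1,0}=F^{1,0}\oplus N^{1,0}$, where $F^{1,0}$ is ample, say of rank
$g_0$, and where $N^{1,0}$ is flat and killed by $\theta$ (see \cite{Kol}). The
family \emph{reaches the Arakelov bound} if $g_0>0$ and if the inequality of
Faltings \cite{Fal} and Deligne \cite{De2} is sharp:
\begin{equation}\label{arakelov}
2\cdot\deg(F^{1,0})=g_0\cdot\deg(\Omega^1_Y(\log S)).
\end{equation}
The main result of Viehweg and Zuo in \cite{VZ} is a description of these
families (the condition $g_0>0$, which excludes isotrivial ones, is implicit
there). It has two halves, according to whether or not $S$ is empty. We give a
short proof of both. Numbers of statements in \cite{VZ} refer to the arXiv
version.

\begin{theorem}[{\cite[0.1 and 0.2]{VZ}}]\label{cusps}
Suppose that $f$ reaches the Arakelov bound and that $S\neq\emptyset$. Then over
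some finite \'etale covering $Y'$ of $Y$ the family becomes isogenous to
$$
B\times E\times_{Y'}\cdots\times_{Y'}E,
$$
with $B$ a complex abelian variety of dimension $g-g_0$ and with $E\to Y'$ a
semi-stable family of elliptic curves reaching the Arakelov bound. The latter is
modular: its period map identifies the preimage of $U$ in $Y'$ with the quotient
of the upper half plane $\sH$ by a subgroup of finite index in $\Sl_2(\Z)$.
\end{theorem}

For $S=\emptyset$ the role of $E$ is played by the following families, which
generalize those of \cite{Mum} (see \cite[5.8 and 5.10]{VZ}).

\begin{construction}\label{mumford}
Let $F$ be a totally real number field, let
$\Sigma=\{\sigma_1,\ldots,\sigma_d\}$ be the set of its embeddings, and let $A$
be a quaternion division algebra over $F$ with
\begin{equation}\label{places}
A\otimes_{F,\sigma_1}\R\simeq M(2,\R)\quad\mbox{and}\quad
A\otimes_{F,\sigma}\R\simeq\HH\ \mbox{ for }\sigma\neq\sigma_1.
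\end{equation}
Let $\sO^1$ be the group of elements of reduced norm one in an order $\sO$ of
$A$. A torsion free subgroup $\Lambda\subset\sO^1$ of finite index acts on $\sH$
through the first isomorphism in (\ref{places}). Put $Y_A=\sH/\Lambda$.

Write $A_\sigma=A\otimes_{F,\sigma}\C$. The corestriction $D=\Cor_{F/\Q}A$ is
the ring of $\Aut(\C)$ invariants in $\bigotimes_{\sigma\in\Sigma}A_\sigma$. It
is a $\Q$-form of this tensor product, hence a central simple algebra. Any finite
dimensional $D$-module $P$ defines a $\Q$ variation of Hodge structures on $Y_A$:
an element $a\in\Lambda$ acts by $a\otimes\cdots\otimes a$, and the $(1,0)$ part
at $\tau\in\sH$ is
\begin{equation}\label{hodge}
\begin{pmatrix}\tau&0\\1&0\end{pmatrix}\cdot P_\C,
\end{equation}
where the matrix is taken in the factor $A_{\sigma_1}=M(2,\C)$. A family of
abelian varieties $Z_A\to Y_A$ is \emph{of Mumford type} if its variation of
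Hodge structures is the one given by the simple $D$-module.
\end{construction}

\begin{theorem}[{\cite[0.5]{VZ}}]\label{compact}
Suppose that $f$ reaches the Arakelov bound, that $S=\emptyset$, and that the
largest unitary local subsystem of $R^1f_*\C_X$ is defined over $\Q$. Then some
finite \'etale covering $Y'$ of $Y$ is the base $Y_A$ of a family of Mumford type
$Z=Z_A\to Y_A$, and $X\times_YY'$ is isogenous to
$$
B\times Z\times_{Y'}\cdots\times_{Y'}Z
$$
for a complex abelian variety $B$.
\end{theorem}

\begin{addendum}[{\cite[0.4 and 5.10]{VZ}}]\label{addendum}
For the geometric generic fibre $Z_\eta$ of $Z\to Y'$ there are two
possibilities:
\begin{enumerate}
\item[i.] $\dim Z_\eta=2^{d-1}$, $\End(Z_\eta)\otimes\Q=\Q$, and $d>1$ is odd.
\item[ii.] $\dim Z_\eta=2^d$, and $\End(Z_\eta)\otimes\Q$ is a quaternion algebra
over $\Q$, indefinite for $d$ odd and definite for $d$ even.
\end{enumerate}
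The special Mumford-Tate group of a very general fibre is the image of the norm
one group of $A$, regarded as a $\Q$-group. So $Y'$ is a Shimura curve for this
group.
\end{addendum}

The proofs in \cite{VZ} start from Simpson's correspondence \cite{Sim}, which
writes the non-unitary part of the local system as a tensor product. The factors
are descended to $\bar\Q$ using moduli of representations. Takeuchi's theorem
\cite{Tak} then supplies $A$, and the corestriction is recovered by splitting off
one tensor factor after the other. For $S\neq\emptyset$ the classification of
endomorphism algebras of abelian varieties is used. A second route, indicated in
\cite[2.5]{VZ}, is to show that $U$ is a Shimura curve and to quote the
classification of Satake \cite{Sat} and Addington \cite{Add}. See \cite{MVZ1} and
\cite{Pet} for accounts along these lines, and \cite{MVZ2} and \cite{CGT} for
higher dimensional bases.

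We use none of these tools. The Schwarz lemma in one variable shows that the
period map is linear, and so singles out a copy $M$ of $M(2,\C)$ among the
endomorphisms of the cohomology of a fibre. The main step, in Section
\ref{sectquaternion}, is that \emph{distinct Galois conjugates of $M$ commute}.
Then $F$ is the field of definition of $M$, the algebra $A$ is the set of its
$F$-rational elements, and the corestriction acts by multiplying the conjugates.
The three general facts which we quote are listed in \ref{facts}. The proofs of
\ref{cusps}, \ref{compact} and \ref{addendum} are complete at the end of Section
\ref{sectproof}.

Several ingredients are old. The curvature estimate in Section
\ref{sectsplitting} is a familiar way to Arakelov inequalities and to their
equality case (compare \cite{De2} and \cite{EM}). The block form of an extremal
disc appears in \cite[\S 3]{MV}, where it is attributed to Abate. Using a cusp to
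obtain a $\Q$-structure, and integrality to trivialize unitary factors, are ideas
from \cite[\S 4]{VZ}. Lemma \ref{logarithm} is a hand-made substitute for the
real Jordan decomposition in the algebraic monodromy group, and the positivity
argument in \ref{algebra} imitates Albert's treatment of the Rosati involution.
Our contribution is the direct construction of $A$ and of the action of $D$.

The method also applies without any assumption on the unitary part. This case is
the subject of \cite[0.7]{VZ}, where the simple factors are indexed by subfields
of $F$. That list is too short: Example \ref{counter} contradicts part ii) of
\cite[0.7]{VZ}. As in \cite{Add}, one has to allow all Galois orbits $\sI$ of
subsets of $\Sigma$. Each of them gives a $\Q$ local system $\X_{A,\sI}$ on $Y_A$
(see \ref{orbits}), and the corrected statement reads as follows.

\begin{theorem}\label{general}
Suppose that $f$ reaches the Arakelov bound and that $S=\emptyset$. Then $Y$ has
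a finite \'etale covering $Y'=Y_A$, with $A$ as in \ref{mumford}, such that:
\begin{enumerate}
\item[i.] $X\times_YY'$ is isogenous to
$B\times Z_1\times_{Y'}\cdots\times_{Y'}Z_\ell$, where $B$ is a complex abelian
variety and the $h_i:Z_i\to Y'$ have geometrically simple generic fibres.
\item[ii.] $R^1h_{i*}\Q$ is a direct sum of copies of $\X_{A,\sI_i}$ for one
orbit $\sI_i$ of non-empty subsets of $\Sigma$, and $\X_{A,\sI_i}$ is
irreducible.
\item[iii.] The following are equivalent, and they imply
$R^1h_{i*}\Q=\X_{A,\sI_i}$:
\begin{enumerate}
\item[a.] $\sI_i=\{\Sigma\}$.
\item[b.] $h_i$ is of Mumford type.
\item[c.] All endomorphisms of the local system $R^1h_{i*}\Q$ have type $(0,0)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\section{Splitting over $\R$}\label{sectsplitting}

\begin{facts}\label{facts} \
\begin{enumerate}
\item[a.] Let $c_1$ be the Chern form of the Hodge metric on
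$\det(E^{1,0})|_U$. Since the local monodromies are unipotent,
$\deg(E^{1,0})=\int_Uc_1$ (\cite[\S 1]{Zuc}, see also \cite{Kol}). For
$S=\emptyset$ this is the usual Chern-Weil formula.
\item[b.] Over a smooth complex curve, $R^1f_*\Z$ defines an anti-equivalence
between abelian schemes and torsion free polarizable $\Z$ variations of Hodge
structures of type $(1,0)$, $(0,1)$ (\cite[4.4.3]{De1}). In particular, a direct
sum decomposition of the $\Q$ variation gives an isogeny with a product.
\item[c.] If $\sO$ is an order in a quaternion algebra over a totally real field
satisfying (\ref{places}), then $\sO^1$ is a lattice in $\Sl_2(\R)$, i.e. a
discrete subgroup of finite covolume (\cite[Chapter 9]{Shi}).
\end{enumerate}
\end{facts}

From now on $f$ reaches the Arakelov bound. By (\ref{arakelov}) the degree of
$\Omega^1_Y(\log S)$ is positive, so $U=\sH/\Gamma$ for a torsion free lattice
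$\Gamma\subset\PSl_2(\R)$. The local system $R^1f_*\Q_{X_0}$ is a representation
$\rho:\Gamma\to\Gl(V)$, which preserves a $\Z$-structure $V_\Z$ and an
alternating polarization $Q$. Let $H_\tau\subset V_\C$ be the $(1,0)$ part at
$\tau\in\sH$. Then $\rho(\gamma)H_\tau=H_{\gamma\tau}$, and the hermitian form
$iQ(v,\bar w)$ is positive on $H_\tau$ and negative on its orthogonal complement
$\bar H_\tau$.

\begin{proposition}\label{split}
There is a $Q$-orthogonal decomposition $V_\R=(\R^2\otimes T)\oplus W$, with
$\dim T=g_0$, such that:
\begin{enumerate}
\item[a.] $H_\tau=\big(\C\binom{\tau}{1}\otimes T\big)\oplus W^{1,0}$, where
$W^{1,0}\subset W_\C$ does not depend on $\tau$.
\item[b.] For $a\in\Sl_2(\R)$ the map $\phi(a)=(a\otimes\id_T)\oplus\id_W$
preserves $Q$.
\item[c.] There is a compact group $K\subset\Gl(T)\times\Gl(W)$, preserving
$W^{1,0}$, with $\phi(a)^{-1}\rho(\gamma)\in K$ whenever
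$\gamma=\pm a\in\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\tau_0\in\sH$, choose a coordinate $z$ which maps $\sH$ onto the unit disc
and $\tau_0$ to $0$. Choose an orthonormal basis $v_1,\ldots,v_g$ of
$H=H_{\tau_0}$, and use the conjugate basis for $\bar H$. Each $H_\tau$ is the
graph of a linear map $\Pi(z):H\to\bar H$. The matrix $\Pi(z)$ is holomorphic in
$z$ and vanishes at $0$. By the Riemann relations it is symmetric and of operator
norm less than one. Its derivative represents the Higgs field, so
\begin{equation}\label{rank}
{\rm rank}\,\Pi'(z)\leq g_0\quad\mbox{for all }z.
\end{equation}
The Schwarz lemma, applied to $w^*\Pi(z)v$ for unit vectors $v$ and $w$, gives
$\|\Pi(z)\|\leq|z|$ and $\|\Pi'(0)\|\leq1$. The frame $v_j+\Pi(z)v_j$ has Gram
determinant $\det(1-\Pi^*\Pi)$. Hence at $z=0$
$$
c_1=-\frac{i}{2\pi}\partial\bar\partial\log\det(1-\Pi^*\Pi)
=\tr\big(\Pi'(0)^*\Pi'(0)\big)\cdot\mu\leq g_0\cdot\mu,
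$$
where $\mu=\frac{i}{2\pi}(1-|z|^2)^{-2}dz\wedge d\bar z$ is the hyperbolic area
form divided by $4\pi$. As $\tau_0$ is arbitrary, $c_1\leq g_0\mu$ on all of
$U$. By Gauss-Bonnet $\int_U\mu=\frac12\deg(\Omega^1_Y(\log S))$. So
(\ref{arakelov}) and \ref{facts}, a), force $c_1=g_0\mu$ everywhere.

Now take $\tau_0=i$ and $\tau=i(1-z)/(1+z)$. We have just seen that $g_0$
singular values of $\Pi'(0)$ are equal to one, and that the others vanish. A
unitary change of basis $u$ replaces $\Pi$ by ${}^tu\,\Pi\,u$. By the
Autonne-Takagi normal form of a symmetric matrix we may therefore assume that
$\Pi'(0)=\diag(1_{g_0},0)$. For $j\leq g_0$ the equality case of the Schwarz
lemma gives $\Pi_{jj}(z)=z$. Since $\|\Pi(z)\|\leq|z|$, the other entries of the
$j$-th row and column are zero. By (\ref{rank}) the remaining block is constant,
hence zero. Thus
$$
\Pi(z)=z\cdot\diag(1_{g_0},0).
$$
Let $T=\R^{g_0}$, with basis $t_j$. Identify the span of the real and imaginary
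parts of $v_1,\ldots,v_{g_0}$ with $\R^2\otimes T$ by
$v_j=\binom{i}{1}\otimes t_j$. Let $W$ be its orthogonal complement, and let
$W^{1,0}$ be spanned by the remaining $v_j$. Since
$v_j+z\bar v_j=(1+z)\binom{\tau}{1}\otimes t_j$, we get a). The planes
$\R^2\otimes t_j$ are mutually orthogonal, which gives b).

For $\gamma=\pm a$ the real symplectic map $\phi(a)^{-1}\rho(\gamma)$ preserves
every $H_\tau$. So it acts on $H$ by a unitary matrix $k$ with
$\bar k\,\Pi(z)=\Pi(z)\,k$. This says that $k$ is block diagonal, with a real
first block. Hence c) holds for $K={\rm O}(g_0)\times{\rm U}(g-g_0)$.
\end{proof}

\begin{notations}\label{notations}
We let $\Gamma$ act on $\End(V_\C)$ by conjugation via $\rho$, and put
$$
M=\{(x\otimes\id_T)\oplus0;\ x\in M(2,\C)\}\subset\End(V_\C).
$$
We identify $M$ with $M(2,\C)$. Its unit $e$ is the orthogonal projection with
kernel $W_\C$, and $\phi(a)=a+1-e$. The algebra $M$ is generated by the subspace
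$\fs$ of elements of trace zero.

By \ref{split}, c), $\gamma=\pm a$ acts on $M$ as conjugation by $a$. The space
$\fs$ is irreducible under every subgroup of finite index in $\Gamma$. Indeed,
the orthogonal complement of an invariant plane is an invariant line. The
eigenvectors of a generator of such a line would give a finite orbit in
$\PP^1(\C)$, and a lattice in $\PSl_2(\R)$ has none.
\end{notations}

\section{Splitting over $\Q$ in the presence of a cusp}\label{sectcusps}

\begin{proof}[Proof of Theorem \ref{cusps}]
A loop $\gamma$ around a point of $S$ is a parabolic element of $\Gamma$, so
$\gamma=\pm a$ with $a\neq1$ unipotent. By \ref{split}, c), the unipotent maps
$\phi(a)$ and $\rho(\gamma)$ commute. Their quotient is a unipotent element of
$K$, hence trivial. So $\rho(\gamma)-1$ is a non-zero nilpotent element of $\fs$,
and it is rational. Its $\Gamma$-translates span $\fs$. Therefore $M$ is defined
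over $\Q$, and the quaternion algebra $A=M\cap\End(V)$, which contains a non-zero
nilpotent, is isomorphic to $M(2,\Q)$.

In particular $e$ is rational, and $V=eV\oplus(1-e)V$ is a decomposition of
variations of Hodge structures. The algebra $C=\End_A(eV)$ is isomorphic to
$M(g_0,\Q)$, and $C\otimes\R=\End(T)$. On $C$ and on $(1-e)V$ the group $\Gamma$
acts through $K$, and it preserves the $\Z$-structures induced by $V_\Z$. So the
kernel $\Gamma'$ of the action on $C\oplus(1-e)V$ has finite index. By the first
paragraph $\Gamma'$ contains all loops around points of $S$. Hence
$U'=\sH/\Gamma'\to U$ extends to an \'etale covering $Y'\to Y$.

By \ref{split}, a), over $U'$ the variation $(1-e)V$ is constant, and $C$
consists of endomorphisms of the variation $eV$. The matrix units of $C$ split
$eV$ into $g_0$ copies of one variation of rank two. Now \ref{facts}, b), gives
$B$, $E$ and the isogeny. The family $E$ has unipotent local monodromies, hence
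semi-stable reduction, and it reaches the Arakelov bound since degrees are
additive. By \ref{split}, a), its period map $\sH\to\sH$ is an isomorphism. So it
identifies $U'$ with the quotient of $\sH$ by the monodromy group of $E$. This
subgroup of $\Sl_2(\Z)$ has finite index because $U'$ has finite area.
\end{proof}

\section{Galois conjugates and quaternion algebras}\label{sectquaternion}

The group $\Aut(\C)$ acts on $\End(V_\C)=\End(V)\otimes_\Q\C$ by ring
automorphisms which fix each $\rho(\gamma)$. By a \emph{conjugate} of a subspace
we mean its image under one of them. By \ref{notations}, every conjugate of $\fs$
is an irreducible $\Gamma$-module.

\begin{lemma}\label{logarithm}
Let $\ft$ be a conjugate of $\fs$, and let $\Gamma'\subset\Gamma$ have finite
index.
\begin{enumerate}
\item[i.] $\ft$ lies in the $\C$-span of $\rho(\Gamma')$.
\item[ii.] $[\ft,\fu]\subset\fu$ for every $\Gamma'$-stable subspace $\fu$ of
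$\End(V_\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are invariant under $\Aut(\C)$, so we may take $\ft=\fs$. Write a
hyperbolic element of $\Gamma'$ as $\gamma=\pm\exp(x)$, where $x\in\fs$ has real
eigenvalues. In $\End(V_\C)$ one has $\rho(\gamma)=\exp(x)\cdot k$, with $k\in K$
commuting with $x$. The eigenvalues of $k$ have absolute value one. So in a
common eigenbasis of $x$ and $k$
$$
\rho(\gamma)=\diag(\lambda_j)\quad\mbox{and}\quad x=\diag(\log|\lambda_j|).
$$
On the corresponding matrix units ${\rm Ad}\,\rho(\gamma)$ acts by
$\lambda_j/\lambda_l$, and ${\rm ad}\,x$ by $\log|\lambda_j/\lambda_l|$. By
interpolation, $x$ is a polynomial in $\rho(\gamma)$, and ${\rm ad}\,x$ is a
polynomial in ${\rm Ad}\,\rho(\gamma)$. The elements $x$ obtained in this way
span a non-zero $\Gamma'$-stable subspace of $\fs$, hence all of $\fs$.
\end{proof}

Let $J_\tau$ be the Weil operator, equal to $i$ on $H_\tau$ and to $-i$ on
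$\bar H_\tau$. By \ref{split}
\begin{equation}\label{weil}
J_\tau=j_\tau+J_W,
\end{equation}
where $j_\tau\in M$, and where $J_W$ is the constant complex structure on $W$,
extended by zero. The operator $J_W$ commutes with $\rho(\Gamma)$, hence by
\ref{logarithm}, i), with all conjugates of $M$.

\begin{proposition}\label{algebra}
Distinct conjugates of $M$ commute. The field of definition $F$ of $M$ is a
totally real number field. The ring $A=M\cap(\End(V)\otimes F)$ is a quaternion
algebra over $F$ satisfying (\ref{places}), with $\sigma_1$ the inclusion of $F$
in $\C$.
\end{proposition}

\begin{proof}
Let $\ft\neq\ft'$ be conjugates of $\fs$. Being irreducible, they meet in zero.
Applying \ref{logarithm}, ii), twice we find
$$
[\ft,\ft']\subset\ft\cap\ft'=0.
$$
This proves the first claim. Since $\ft=[\ft,\ft]$ and
$\tr([x,y]x')=\tr(x[y,x'])$, it also shows that $\ft$ and $\ft'$ are orthogonal
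for the trace form. This form is non-degenerate on each conjugate, so there are
only finitely many of them.

The field $F$ is generated by the coordinates of the reduced echelon basis of
$M$, taken with respect to a basis of $\End(V)$. These have finite orbits under
$\Aut(\C)$, so $F$ is a number field. The conjugates of $M$ correspond
bijectively to the embeddings $\sigma:F\to\C$. We denote them by $M_\sigma$, and
we write $\fs_\sigma$ and $e_\sigma$ for the corresponding conjugates of $\fs$
and $e$. One has $A\otimes_{F,\sigma}\C=M_\sigma$, so $A$ is a quaternion
algebra. By construction $M$ is defined over $\R$, with real points $M(2,\R)$.
This settles the embedding $\sigma_1$.

Let $\sigma\neq\sigma_1$ and $0\neq x\in\fs_\sigma$. By (\ref{weil}), $x$
commutes with $J_\tau$. It is skew for $Q$, because the elements of $\fs$ are and
$Q$ is rational. Hence the adjoint of $x$ for the Hodge metric
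$Q(J_\tau v,\bar w)$ is $-\bar x$, and
$$
\tr(x\bar x)<0.
$$
So $\fs_\sigma$ is not orthogonal to $\overline{\fs_\sigma}=\fs_{\bar\sigma}$,
which forces $\bar\sigma=\sigma$. For real $x$ the same inequality shows that
$A\otimes_{F,\sigma}\R$ has no non-zero nilpotent element. It is therefore
isomorphic to $\HH$.
\end{proof}

For $a\in A$ of reduced norm one, $\phi(a)$ is defined over $F$. Put
$$
\nu(a)=\prod_{\sigma\in\Sigma}\sigma(\phi(a))
=\prod_{\sigma\in\Sigma}\big(\sigma(a)+1-e_\sigma\big).
$$
Factors belonging to different embeddings commute, and $\Aut(\C)$ permutes them.
So $\nu$ is a homomorphism with values in $\Gl(V)$. If $\pm a\in\Gamma$ we write
$\rho(a)$ for $\rho(\pm a)$.

\begin{proposition}\label{monodromy}
There are an order $\sO\subset A$ and a subgroup $\Lambda\subset\sO^1$ of finite
index, which maps isomorphically to a subgroup of finite index in $\Gamma$, such
that $\rho(a)=\nu(a)$ for all $a\in\Lambda$.
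\end{proposition}

\begin{proof}
The order $\sO=\sO_F\,e+\big(A\cap(\End(V_\Z)\otimes\sO_F)\big)$ is stable under
$\Gamma$. Let $\Xi\subset\PSl_2(\R)$ be the normalizer of $\sO\subset M(2,\R)$.
It acts faithfully on $A$ by $F$-algebra automorphisms. On
$A\otimes_\Q\R=M(2,\R)\times\HH^{d-1}$ it preserves the $\Z$-structure $\sO$, and
on each factor $\HH$ it acts by isometries. So a compact subset of $\PSl_2(\R)$
contains only finitely many elements of $\Xi$, and $\Xi$ is discrete. It contains
$\Gamma$ and the image of $\sO^1$. Both are lattices, the second by \ref{facts},
c), so both have finite index in $\Xi$. Thus
$$
\Lambda_0=\{a\in\sO^1;\ \pm a\in\Gamma\mbox{ and }a-e\in3\sO\}
$$
has finite index in $\sO^1$. It does not contain $-e$, so it embeds in $\Gamma$,
again with finite index.

For $a\in\Lambda_0$ put $\kappa(a)=\nu(a)^{-1}\rho(a)$. By \ref{split}, c),
$\phi(a)^{-1}\rho(a)$ commutes with $M$. Conjugating, we see that
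$\sigma(\phi(a))^{-1}\rho(a)$ commutes with $M_\sigma$. So do the other factors
of $\nu(a)$. Hence $\kappa(a)$ commutes with all the $M_\sigma$, in particular
with $\nu(\Lambda_0)$, and $\kappa$ is a homomorphism.

Its image is bounded, since $\phi(a)^{-1}\rho(a)$ lies in $K$ and since for
$\sigma\neq\sigma_1$ the element $\sigma(a)$ lies in the unit sphere of $\HH$.
Moreover, if $n$ is a positive integer for which $ne$ is integral, then
$n^d\kappa(a)\in\End(V_\Z)$. So the image of $\kappa$ is finite, and we take for
$\Lambda$ its kernel.
\end{proof}

\section{The proof of Theorem \ref{compact}}\label{sectproof}

Assume that $S=\emptyset$, and take $A$ and $\Lambda$ from \ref{algebra} and
\ref{monodromy}. If $\sO$ contained a non-zero nilpotent $x$, some power of $e+x$
would give a parabolic element of the cocompact group $\Gamma$. So $A$ is a
division algebra, and $Y'=Y_A=\sH/\Lambda$ is a finite \'etale covering of $Y$.

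\begin{proof}[Proof of \ref{compact}]
The subsystem $W_\C$ is unitary, whereas a hyperbolic element of $\Gamma$ has no
eigenvalue of absolute value one on $eV_\C$. So $W_\C$ is the largest unitary
subsystem. By assumption its conjugates are unitary as well, hence equal to it.
Thus the orthogonal projection $e$ is rational, and $e_\sigma=e$ for all
$\sigma$.

On $(1-e)V$ the representation $\nu$ is trivial and the Hodge structure is
constant. This summand gives $B$. On $eV_\C$ the algebras $M_\sigma=A_\sigma$ act
unitally, and they commute. So multiplication defines an $\Aut(\C)$ equivariant
ring homomorphism
$$
\bigotimes_{\sigma\in\Sigma}A_\sigma\longrightarrow\End(eV_\C),
$$
which makes $eV$ a module over $D=\Cor_{F/\Q}A$. By \ref{monodromy} an element
$a\in\Lambda$ acts as $a\otimes\cdots\otimes a$, and by \ref{split}, a), the
$(1,0)$ part is given by (\ref{hodge}). In other words, $eV$ is the variation of
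Hodge structures which \ref{mumford} attaches to this $D$-module. Since $D$ is a
simple algebra, $eV$ is a direct sum of copies of the simple module $P$. As a
subvariation of $V$, the latter carries a polarization and a $\Z$-structure. Now
\ref{facts}, b), gives $Z$ and the isogeny.
\end{proof}

\begin{proof}[Proof of \ref{addendum}]
By \ref{logarithm}, i), every subgroup of finite index in $\Lambda$ spans
$D\otimes\C$ in $\End(P_\C)$. So over any finite covering of $Y'$, ramified or
not, the endomorphisms of the local system $P$ form the algebra $\End_D(P)$. They
respect (\ref{hodge}), hence $\End(Z_\eta)\otimes\Q=\End_D(P)^{\rm op}$.

The standard involution of $A$ gives $D\simeq D^{\rm op}$. Over $\Q$ the index of
a central simple algebra equals its exponent. So either $\End_D(P)=\Q$ and
$\dim P=2^d$, or $\End_D(P)$ is a quaternion algebra and $\dim P=2^{d+1}$. For
$d=1$ one has $D=A$, and the second case occurs. The algebra
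$D\otimes\R=M(2,\R)\otimes\HH^{\otimes(d-1)}$ splits if and only if $d$ is odd.
This gives i) and ii).

The special Mumford-Tate group of a very general fibre is the smallest
$\Q$-subgroup of $\Gl(P)$ containing all the circles $\exp(\R J_\tau)$. These
generate the group $\Sl_2(\R)$ in the factor $A_{\sigma_1}$. A $\Q$-group
containing it contains, over $\C$, the group $\Sl_2(\C)$ in each $A_\sigma$. The
product of those is the image of the norm one group of $A$.
\end{proof}

\section{Families with an arbitrary unitary part}\label{sectgeneral}

\begin{construction}\label{orbits}
Let $A$ and $\Lambda$ be as in \ref{mumford}. For $I\subset\Sigma$ put
$A_I=\bigotimes_{\sigma\in I}A_\sigma$. The diagonal map $\Lambda\to A_I^*$ and
the simple $A_I$-module define a $\C$ local system $\LL_I$ on $Y_A$. It is
unitary if and only if $\sigma_1\notin I$.

For an orbit $\sI$ of $\Aut(\C)$ on the subsets of $\Sigma$, let $D_\sI$ be the
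ring of invariants in $\prod_{I\in\sI}A_I$. By Galois descent it is a $\Q$-form
of this product, and it is simple because the factors are permuted transitively.
Its simple module defines a $\Q$ local system $\X_{A,\sI}$, whose
complexification is a multiple of $\bigoplus_{I\in\sI}\LL_I$.

If $L$ is a subfield of $F$ and if $\sI$ consists of the fibres of the
restriction $\Sigma\to{\rm Hom}(L,\C)$, then $D_\sI=\Cor_{F/L}A$, and one
recovers the local system $\X_{A,L;\Q}$ of \cite[0.6]{VZ}.
\end{construction}

\begin{proof}[Proof of \ref{general}]
Take $Y'=Y_A$ as in Section \ref{sectproof}. Let $\sR\subset\End(V_\C)$ be the
algebra generated by $1$ and the $M_\sigma$. By \ref{logarithm}, i), and
\ref{monodromy}, it is the span of $\rho(\Lambda')$ for every subgroup
$\Lambda'\subset\Lambda$ of finite index. So no new local subsystems appear on
finite coverings of $Y'$. Use the polarization to write $V$ over $Y'$ as a direct
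sum of simple $\Q$ variations of Hodge structures. Each summand $P$ then belongs
to a family with a geometrically simple generic fibre.

The elements
$$
e_I=\prod_{\sigma\in I}e_\sigma\cdot\prod_{\sigma\notin I}(1-e_\sigma)
$$
are orthogonal central idempotents of $\sR$ with sum $1$. By (\ref{weil}) they
commute with all $J_\tau$. For each orbit $\sI$ the sum $\sum_{I\in\sI}e_I$ is
rational, hence an idempotent endomorphism of the variation $P$. So it is the
identity on $P$ for exactly one $\sI$. On $e_IP_\C$ the algebra $M_\sigma$ acts
unitally for $\sigma\in I$, and by zero otherwise. As in the proof of
\ref{compact}, $P$ is therefore a $D_\sI$-module on which $\Lambda$ acts through
the diagonal map. Since $\sR$ and $D_\sI\otimes\C$ have the same image in
$\End(P_\C)$, submodules and local subsystems are the same. For
$\sI=\{\emptyset\}$ the variation $P$ is constant. We obtain i) and ii).

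In iii), assume a). By the proof of \ref{compact}, $P$ is a sum of copies of the
variation given by the simple $D$-module, and there is just one copy since $P$ is
simple. This gives b) and the irreducibility.

If b) holds, the Higgs field of $P$ is injective, so $(1-e)P_\C=0$. Then $J_\tau$
acts on $P_\C$ as $j_\tau\in\sR$, and c) follows.

Finally assume c). Then $J_W=J_\tau-j_\tau$ lies in the center of
$\End_\sR(P_\C)$. For $I\in\sI$ it therefore acts by a scalar on $e_IP_\C$, a
non-zero module over the matrix algebra $A_I$. This scalar is real, because $e_I$
and $J_W$ are real. If $\sigma_1\notin I$, its square would be $-1$. So every
$I\in\sI$ contains $\sigma_1$. As $\Aut(\C)$ is transitive on $\Sigma$, we get
$\sI=\{\Sigma\}$.
\end{proof}

It remains to show that orbits which do not come from subfields occur. The
construction is a special case of the one in \cite{Add}.

\begin{example}\label{counter}
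In \ref{mumford} take $d=3$, and let $\sI$ be the orbit of the three subsets of
$\Sigma$ with two elements. Let $\Lambda$ act on $V=D_\sI\otimes\Q^2$ by left
multiplication. It preserves a $\Z$-structure, since its image lies in an order
of $D_\sI$. The action extends to one of $\Sl_2(\R)\times K$, with
$K={\rm SU}(2)^2$, and
$$
V_\R=(\R^2\otimes T)\oplus W,\qquad W=W_0\oplus W_0,
$$
for real representations $T$ and $W_0$ of $K$.

Let $\omega$ be an area form on $\R^2$ with $i\omega(v,\bar v)>0$ for
$v=\binom{i}{1}$. The alternating forms on $V_\R$ invariant under
$\Sl_2(\R)\times K$ are the $(\omega\otimes q)\oplus Q_W$, with $q$ symmetric,
$Q_W$ alternating, and both $K$-invariant. They form a vector space defined over
$\Q$, because $\Aut(\C)$ permutes the three factors of the complexified group.
The forms with $q$ positive definite and $Q_W$ non-degenerate are a non-empty
open subset, so one of them is rational. As $K$ is compact, $W$ has a
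$K$-invariant Hodge structure of type $(1,0)$, $(0,1)$ polarized by $Q_W$.

The formula in \ref{split}, a), now defines a polarized variation of Hodge
structures on $Y_A$, hence a smooth family of abelian varieties. Here
$F^{1,0}=\sL\otimes\sT$, with $\sL^2\simeq\Omega^1_{Y_A}$ and with $\sT$ the
unitary flat bundle given by $T$. So the family reaches the Arakelov bound.

For any algebra as in \ref{mumford}, the subgroups of finite index in $\sO^1$ are
Zariski dense in $\prod_\sigma\Sl_2(\C)$ by \cite{Bor}. So on every finite
\'etale covering the $\LL_I$ are irreducible and pairwise non-isomorphic. In our
example, the complexification of each non-zero $\Q$ local subsystem therefore has
two different non-unitary irreducible constituents, $\LL_{\{\sigma_1,\sigma_2\}}$
and $\LL_{\{\sigma_1,\sigma_3\}}$. On the other hand, for any quaternion algebra
$A'$ as in \ref{mumford} and any subfield $L$ of its center,
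$\X_{A',L;\Q}\otimes\C$ has just one up to isomorphism, since only one fibre of
the restriction to $L$ contains the unramified embedding. So the family does not
satisfy \cite[0.7, ii)]{VZ}.

The step in \cite{VZ} which fails for this family is the assertion, made in the
proofs of 5.5 and 6.1, that a Galois conjugate of the non-unitary part is either
unitary or again has a maximal Higgs field. Under the assumption of Theorem
\ref{compact} the non-unitary part is defined over $\Q$, and the problem does not
arise.
\end{example}

\end{document}
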